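# On the Brauer homomorphism for the Hecke algebras of complex reflection groups

Claude

*Autonomous unpublished manuscript*

## Introduction

The unipotent characters of a finite reductive group with Weyl group $W$ are sorted in two ways: into Lusztig's families and into $d$-Harish-Chandra series. The families are read off from the Hecke algebra of $W$. If $d$ is the order of a regular element $w\in W$, the principal $d$-series is governed by a cyclotomic Hecke algebra of the centralizer $C_W(w)$, which is a complex reflection group ([BM], [BMM1]).

Both kinds of data survive when $W$ is a complex reflection group and no reductive group is available. The families become the Rouquier blocks [Rou], studied in [BK] and [MR] and determined for all exceptional groups by Chlouveraki [Ch]. The cyclotomic algebras of the centralizers have been found for the spetsial groups, case by case ([Ma1], [BMM3]). The program "Spets" expects the blocks of the centralizers to fit into those of $W$. As far as we know, however, the two algebras have been related only through the reductive group or by comparing tables.

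We show that, modulo $p$, one algebra is a subquotient of the other. This holds for all complex reflection groups and all parameters. As a result, the Rouquier blocks have a local theory, similar to Brauer's theory for a finite group and the centralizers of its $p$-elements.

Let $W$ be a reflection group on a Hermitian space $V$, with braid group $B$. Let $\mathcal H$ be its generic Hecke algebra over $A=\mathbb Z_K[\mathbf v,\mathbf v^{-1}]$, with canonical symmetrizing form $t$. Let $\mathfrak p$ be a prime ideal of $\mathbb Z_K$ over the prime number $p$.

Let $Q$ be a finite $p$-group of unitary transformations which normalizes $W$, preserves the parameters and fixes a regular vector. Then $W':=C_W(Q)$ is a reflection group on $V^Q$, and its braid group $B'$ maps to $B$. The main example is $Q=\langle\zeta^{-1}w\rangle$, where $w$ is a $\zeta$-regular element of $p$-power order. In that case $W'=C_W(w)$, and $Q$ acts on $\mathcal H$ through conjugation by a root of the full twist.

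**Theorem A.** *The group $Q$ permutes an $A$-basis of $\mathcal H$. There is a Hecke algebra $\mathcal H'$ of $W'$, whose parameters are roots of unity times monomials in $\mathbf v$, such that $B'\to B$ induces an isomorphism of symmetric algebras*
$$\mathcal H'/\mathfrak p\mathcal H'\ \xrightarrow{\ \sim\ }\ \mathcal H^Q\Big/\Big(\mathfrak p\mathcal H^Q+\sum_{Q_1<Q}\mathrm{Tr}_{Q_1}^Q\,\mathcal H^{Q_1}\Big).$$

For $Q$ cyclic, Proposition 3.3 computes the parameters. For instance, the Hecke algebra of $E_8$ yields in this way the cyclotomic algebras of $G_{31}$, $G_{32}$ and $G_{16}$ in characteristics $2$, $3$ and $5$ respectively.

Now take any cyclotomic specialization $\phi$. The Rouquier blocks are generated by the $\mathfrak p$-blocks, for varying $\mathfrak p$. We write $s_\chi$ for the Schur element of $\chi$.

**Theorem B.** *Let $w$ be a regular element of $p$-power order and $W'=C_W(w)$.*

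1. *Every $\mathfrak p$-block of $\mathcal H'_\phi$ corresponds to a well-defined $\mathfrak p$-block of $\mathcal H_\phi$. If $\mathcal B'\subseteq\mathrm{Irr}(W')$ is the union of the blocks corresponding to the block $\mathcal B$, then for all $\beta\in B'$,*
$$\sum_{\chi\in\mathcal B}|\chi(w)|^2=\sum_{\rho\in\mathcal B'}\rho(1)^2,\qquad \sum_{\chi\in\mathcal B}\frac{\chi_\phi(\beta)}{s_\chi}\equiv\sum_{\rho\in\mathcal B'}\frac{\rho_\phi(\beta)}{s_\rho}\pmod{\mathfrak p}.$$
2. *There are generalized decomposition numbers $d_{\chi\sigma}$, indexed by $\chi\in\mathrm{Irr}(W)$ and the simple $\mathcal H'_\phi$-modules $\sigma$ in characteristic $p$. They vanish outside corresponding blocks, satisfy $\chi(w)=\sum_\sigma d_{\chi\sigma}\dim\sigma$, and have the Cartan matrix of $\mathcal H'_\phi$ as Gram matrix.*
3. *If $\mathfrak p$ is not $\phi$-bad for $W$, there is a canonical bijection $\chi\mapsto\rho$ from $\{\chi\mid\chi(w)\ne0\}$ onto $\mathrm{Irr}(W')$, and there are roots of unity $\varepsilon_\chi$, such that*
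$$\chi(w)=\varepsilon_\chi\,\rho(1),\qquad s_\chi\equiv\varepsilon_\chi\, s_\rho\pmod{\mathfrak p}.$$
*This bijection preserves the functions $a$ and $A$.*

The closest earlier result is due to Bonnafé [Bon1]. He computed the Brauer quotient when $W$ is a Coxeter group and $Q$ consists of diagram automorphisms; in that case $Q$ visibly permutes the standard basis. Treumann and Venkatesh [TV] use a Brauer homomorphism for the Hecke algebras of $p$-adic groups. Conjugation by a root of the full twist does not permute the standard basis in general, even for a symmetric group, so another basis is needed. The first equality of Theorem B is the analogue, for Rouquier blocks, of a conjecture of Bonnafé on Calogero–Moser families ([Bon2], Conjectures B and 5.2).

The results have limits. We treat regular elements only, and one prime at a time; elements of composite order are reached in stages (Corollary 4.4). We do not prove that characters of $W'$ linked at a prime other than $p$ correspond to the same Rouquier block of $W$. We do not construct the Spets itself.

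The first section recalls classical facts on the Brauer quotient. The second is preparatory: it constructs a basis of $\mathcal H$ that respects symmetries. The third proves Theorem A. The fourth derives Theorem B by the methods of Brauer, Dade, Broué and Puig for finite groups (see [Th]).

## 1. On permutation algebras

Let $Q$ be a finite $p$-group, $\Lambda$ a commutative ring and $\mathfrak m$ an ideal containing $p$.

**Definition 1.1.** The *Brauer quotient* of a $\Lambda Q$-module $M$ is
$$M(Q):=M^Q\Big/\Big(\mathfrak mM^Q+\sum_{Q_1<Q}\mathrm{Tr}_{Q_1}^QM^{Q_1}\Big).$$
The projection $M^Q\to M(Q)$ is denoted by $\mathrm{Br}$.

This construction is an additive functor. If $M$ is an algebra on which $Q$ acts by automorphisms, then $\mathrm{Br}$ is a morphism of algebras.

Suppose that $M$ has a finite $Q$-stable basis $X$. Then $M(Q)$ is the free $\Lambda/\mathfrak m$-module on $X^Q$, and $\mathrm{Br}$ retains the coefficients of the elements of $X^Q$. In particular, $M(Q)$ then commutes with base change.

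From now on, $\mathcal O$ denotes a complete discrete valuation ring of characteristic $0$, with maximal ideal $\mathfrak m$ and field of fractions $L$. Its residue field $k$ is algebraically closed of characteristic $p$. The next lemma is well known ([Bro]; [Th], §§27–28).

**Lemma 1.2.** *Let $M$ be a direct summand of an $\mathcal OQ$-module with a finite $Q$-stable basis.*

1. *$M$ has a $Q$-stable basis, and $\operatorname{rank}M\equiv\dim M(Q)\pmod p$.*
2. *Suppose that the action extends to a finite cyclic group $\langle\tau\rangle$ with Sylow subgroup $Q$. Then the trace of $\tau$ on $M$ is the value at $\tau$ of the Brauer character of $M(Q)$.*
3. *If $M$ is a matrix algebra over $\mathcal O$ and $Q$ acts by automorphisms, then $M(Q)$ is zero or a matrix algebra over $k$.*

*Proof.* The modules $\mathcal O[Q/Q_1]$ are indecomposable, so (1) follows from the Krull–Schmidt theorem.

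For (2), decompose $M$ into eigenspaces for the $p'$-part of $\tau$. Each eigenspace has a $Q$-stable basis, and the trace of the $p$-part of $\tau$ on it is the number of fixed basis elements.

For (3), note that $(M\otimes M)(Q)=M(Q)\otimes M(Q)$ and $\mathrm{End}_{\mathcal O}(M)(Q)=\mathrm{End}_k(M(Q))$, as one sees on stable bases. So the isomorphism $M\otimes M^{\rm op}\to\mathrm{End}_{\mathcal O}(M)$ induces an isomorphism $M(Q)\otimes M(Q)^{\rm op}\to\mathrm{End}_k(M(Q))$. ∎

## 2. On Hecke algebras

### 2.1 Generic Hecke algebras

Let $W\ne1$ be a finite group of unitary transformations of $V$ generated by reflections. It need not be irreducible. The Hermitian product $(\cdot,\cdot)$ is linear in the first variable. For a reflecting hyperplane $H=\ker\alpha_H$, let $W_H$ be its pointwise stabilizer and $e_H$ the order of $W_H$. We put $\zeta_e:=\exp(2\pi i/e)$.

Let $V^{\rm reg}$ be the complement of the reflecting hyperplanes, and let $x\in V^{\rm reg}$. An element of $B=\Pi_1(V^{\rm reg}/W,x)$ is represented by a path $\gamma$ from $x$ to a point $gx$ with $g\in W$. The product $\gamma\gamma'$ is $\gamma$ followed by $g\gamma'$. The loop $\theta\mapsto e^{2\pi i\theta}x$ defines the central element $\boldsymbol\pi$.

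Let $R=\mathbb Z[\mathbf u,\mathbf u^{-1}]$, where the indeterminates $u_{H,j}$ $(0\le j<e_H)$ depend only on the orbit of $H$. The generic Hecke algebra $\mathcal H_R$ is the quotient of $RB$ by the relations $\prod_j(\mathbf s-u_{H,j})=0$, where $\mathbf s$ is a distinguished braid reflection around $H$ [BMR]. We use the following known results.

* **Freeness.** $\mathcal H_R$ is free of rank $|W|$ over $R$. This is the work of many authors; see [CCPP], §2.2.
* **Uniqueness of the canonical form** ([BMM2], 2.1). There is at most one symmetrizing form $t$ on $\mathcal H_R$ with the following two properties. It becomes the canonical form of the group algebra under $u_{H,j}\mapsto\zeta_{e_H}^j$, and it satisfies
$$t(\beta^{-1})^*=t(\beta\boldsymbol\pi)/t(\boldsymbol\pi)\qquad(\beta\in B),\tag{2.1}$$
where $*$ inverts the indeterminates.

The existence of $t$ for all $W$ is proved in [CCPP]. We need its values on a particular basis, so we shall construct it directly.

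### 2.2 Growth of the solutions of the Dunkl system

The system below is the one attached to the Dunkl operators of [DO]. For real groups, its monodromy was studied in [Op] and its asymptotics in [RJ].

Fix a specialization $u_{H,j}\mapsto\zeta_{e_H}^je^{2\pi ik_{H,j}}$ with $k_{H,j}\in\mathbb C$. Every morphism $R\to\mathbb C$ is of this form. Let $\mathcal H_{\mathbb C}$ be the specialized algebra.

Let $s_H\in W_H$ be the reflection of determinant $\zeta_{e_H}$. Let $a_H\in\mathbb CW_H$ be the element that acts by $e_Hk_{H,j}$ on the $\zeta_{e_H}^j$-eigenspace of $s_H^{-1}$. The group $W$ acts on $\mathbb CW$ by left multiplication.

Fix $y\in V^{\rm reg}$. For $z\in V$, let $D(z)$ be the endomorphism $g\mapsto(z,gy)\,g$ of $\mathbb CW$. We have $wD(z)w^{-1}=D(wz)$. Consider the $W$-equivariant system
$$d\Psi=(dD+\omega)\Psi,\qquad\omega:=\sum_Ha_H\frac{d\alpha_H}{\alpha_H},\tag{2.2}$$
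for functions $\Psi$ with values in $\mathbb CW$.

This system is integrable. Indeed, $\omega\wedge\omega=0$ by [BMR], §4.B, and the operators $D(z)$ commute with each other. Moreover, $[D(z),a_H]$ vanishes for $z\in H$, so it is proportional to $\alpha_H(z)$. Hence $dD\wedge\omega+\omega\wedge dD=0$.

The group $B$ acts on the right on the germs of solutions at $x$. If $\gamma$ ends at $gx$, then $(\Psi\cdot\gamma)(z)=g^{-1}\Psi^\gamma(gz)$, where $\Psi^\gamma$ is the continuation of $\Psi$ along $\gamma$.

This action factors through $\mathcal H_{\mathbb C}$. To see this, restrict (2.2) to a line orthogonal to $H$ through a general point of $H$, with coordinate $\xi$. The system has a simple pole with residue $a_H$. For general $k_{H,j}$, it has a basis of solutions $\xi^{e_Hk_{H,j}}(m+O(\xi))$ with $s_H^{-1}m=\zeta_{e_H}^jm$. The braid reflection multiplies such a solution by $\zeta_{e_H}^je^{2\pi ik_{H,j}}$. So the Hecke relations hold for general parameters, and hence for all parameters by continuity.

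For $g\in W$, put $f_g(z):=\mathrm{Re}\,(z,gy)$. Thus $f_g(wz)=f_{w^{-1}g}(z)$. For a non-zero solution $\Psi$ on the universal cover of $V^{\rm reg}$, define its *growth*
$$G_\Psi(z):=\lim_{r\to+\infty}r^{-1}\log|\Psi(rz)|.$$
Along a ray, (2.2) reads $\partial_r\Psi=(D(z)+r^{-1}\sum_Ha_H)\Psi$. By Perron's theorem ([Cop], Chapter IV), the limit exists and is one of the numbers $f_g(z)$, and each of these numbers occurs for some solution.

**Lemma 2.1.**

1. *The function $G_\Psi$ is continuous and plurisubharmonic.*
2. *Let $[a,z]\subset V^{\rm reg}$ be a segment, and let $g\in W$ be such that $f_h\neq f_g$ at $a$ and at $z$ for all $h\ne g$. Assume that no $h$ satisfies both $f_h(a)<f_g(a)$ and $f_h(z)>f_g(z)$. If $G_\Psi(a)=f_g(a)$, then the continuation of $\Psi$ along $[a,z]$ has growth $f_g(z)$ at $z$.*

*Proof.* (1) The functions $r^{-1}\log|\Psi(r\,\cdot)|$ are plurisubharmonic. By (2.2) they are locally Lipschitz, uniformly in $r\ge1$, because $\omega$ is invariant under dilations. So they converge locally uniformly.

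(2) The real hyperplanes $\{f_h=f_g\}$, for $h\ne g$, are pairwise distinct, because three distinct points $gy,hy,h'y$ of a sphere are not collinear. After moving $z$ slightly, we may assume that the segment crosses them one at a time. By continuity, the equality $G_\Psi=f_g$ persists between crossings.

At a crossing, the hypothesis says that we pass from $\{f_h>f_g\}$ to $\{f_h<f_g\}$. Take a small ball around the crossing point. On each of its two open halves, $G_\Psi$ equals $f_g$ or $f_h$, and it equals $f_g$ on the first. If it were $f_h$ on the second, we would have $G_\Psi=\min(f_g,f_h)$ on the ball. This function violates the mean value inequality at the centre, which contradicts (1). ∎

### 2.3 A basis adapted to the canonical form

We call an open ball $U\subset V^{\rm reg}$ *good* if, for some $y\in V^{\rm reg}$, the numbers $f_g(z)$ are pairwise distinct at every $z\in U$ and $f_1(z)$ is the smallest of them. Every small ball centred at $x$ is good: take a general $y$ close to $-x$. The $W$-translates of a good ball are good.

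**Definition 2.2.** Let $U$ be a good ball containing $x$, and let $g\in W$. Choose $a\in U$ and $z\in-gU$ such that $[a,z]\subset V^{\rm reg}$. Follow the broken line $x\to a\to z\to-gx$, and then the half-turn $e^{i\theta}(-gx)$, $0\le\theta\le\pi$, which ends at $gx$. The resulting element of $B$ is called an *admissible lift* of $g$.

The element $1\in B$ is an admissible lift of $1$: take $a=x$ and $z=-(1+i\eta)x$ with $\eta>0$ small. If $\dim V=1$, the powers $\mathbf s^j$ with $0\le j<|W|$ are admissible lifts.

**Proposition 2.3.** *Let $(T_g)_{g\in W}$ be any family of admissible lifts with respect to $U$. It is an $R$-basis of $\mathcal H_R$, and $t(T_g)=0$ for all $g\ne1$.*

*Proof.* We use the following remark twice. An element of $R$ without zeros on the complex torus is an integer times a monomial. If its value at $u_{H,j}=\zeta_{e_H}^j$ is a unit of the ring of algebraic integers, it is therefore a unit of $R$.

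*The basis.* Fix a complex specialization, and a vector $y$ for which $U$ is good. The growth of a non-zero solution on $U$, or on $-U$, is a single function $f_g$. On $-U$, the largest of these functions is $f_1$.

For a solution $\Psi$ on $U$, let $\Psi^-$ be its continuation to $-U$ along the clockwise half-turn. Suppose that the continuation of $\Psi$ along the segment $[a,z]$ defining $T_g$ has growth $f_h$ on $-gU$. Then $(\Psi\cdot T_g)^-$ has growth $f_{g^{-1}h}$ on $-U$.

Choose a solution $\Phi$ of growth $f_1$ on $U$. Since $f_1$ is the smallest function on $U$, Lemma 2.1 applies to every segment $[a,z]$. Hence $(\Phi\cdot T_g)^-$ has growth $f_{g^{-1}}$. These growths are pairwise distinct, so the $T_g$ are linearly independent in $\mathcal H_{\mathbb C}$.

Thus the determinant of $(T_g)$ with respect to an $R$-basis of $\mathcal H_R$ has no complex zero. In the group algebra, $T_g$ becomes $g$. By the remark, $(T_g)$ is a basis.

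*The form.* Let $\mathcal N$ be the span of the $T_g$ with $g\ne1$. Its specialization in $\mathcal H_{\mathbb C}$ is
$$\{h\mid\Phi\cdot h=0\ \text{ or }\ (\Phi\cdot h)^-\text{ has growth less than }f_1\}.\tag{2.3}$$
This holds for every complex specialization, and $\mathcal N$ is a direct summand. So $\mathcal N$ does not depend on the choice of the lifts. It does not depend on $U$ either, since we can choose lifts that are admissible for two given good balls containing $x$.

We have $\mathcal H_R=R\cdot1\oplus\mathcal N$. Let $t_0$ be the linear form with kernel $\mathcal N$ and $t_0(1)=1$. It specializes to the canonical form of the group algebra. We check the other properties of $t$.

When the base point moves inside $U$, admissible lifts remain admissible. So the submodules $\mathcal N$ attached to the various base points form a local subsystem of the local system of Hecke algebras on $V^{\rm reg}/W$. The monodromy of the latter is conjugation by $B$. Hence $\mathcal N$ is stable under conjugation, and $t_0$ is a trace function.

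Let $0\ne h\in\mathcal H_{\mathbb C}$. The solution $\Phi\cdot h$ is non-zero, of growth $f_g$ on $U$, say. On $-gU$, the function $f_g$ is the largest. So Lemma 2.1 applies to the segment defining $T_g$, and $(\Phi\cdot hT_g)^-$ has growth $f_1$. By (2.3), $t_0(hT_g)\ne0$. Thus the Gram determinant of $t_0$ has no complex zero. By the remark it is a unit, and $t_0$ is symmetrizing.

Finally, let $\dagger$ be the $*$-semilinear anti-automorphism of $\mathcal H_R$ that inverts the elements of $B$. The element $T_g^{-1}$ is represented by the clockwise half-turn from $x$ to $-x$, followed by the broken line
$$-x\to g^{-1}z\to g^{-1}a\to g^{-1}x.$$
Using the action of the unit circle, we move the half-turn to the end. The broken line is then replaced by its negative. This gives $T_g^{-1}=\tilde T_{g^{-1}}\boldsymbol\pi^{-1}$, where $\tilde T_{g^{-1}}$ is an admissible lift of $g^{-1}$. Hence $\mathcal N^\dagger=\mathcal N\boldsymbol\pi^{-1}$.

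The surjective linear forms $h\mapsto t_0(h^\dagger)^*$ and $h\mapsto t_0(h\boldsymbol\pi)$ therefore have the same kernel, so they differ by a unit. Evaluating at $1$ gives (2.1). By uniqueness, $t_0=t$. ∎

## 3. The Brauer quotient of the Hecke algebra

### 3.1 The fixed subgroup

Let $Q$ be a finite $p$-group of unitary transformations of $V$ which normalizes $W$ and fixes $x\in V^{\rm reg}$. Put $V':=V^Q$ and $W':=C_W(Q)$.

The group $W'$ acts faithfully on $V'$ as a reflection group, and its reflecting hyperplanes are the intersections $H\cap V'$. For $Q$ cyclic, this is the theorem of Springer [Sp], Denef–Loeser [DL] and Lehrer–Springer [LS]. The general case follows by induction, using a central element of order $p$.

Thus the regular set of $W'$ is $V'\cap V^{\rm reg}$, and we have a morphism $B'\to B$ from the braid group of $W'$. The group $Q$ acts on $B$ through its action on paths, and it fixes the image of $B'$.

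Let $A=\mathbb Z_K[\mathbf v,\mathbf v^{-1}]$, where the indeterminates $v_{H,j}$ depend only on the $WQ$-orbit of $H$. Let $\mathcal H$ be obtained from $\mathcal H_R$ by $u_{H,j}\mapsto\zeta_{e_H}^jv_{H,j}^N$. Then $Q$ acts on $\mathcal H$ by automorphisms of $A$-algebras.

We take the cyclotomic field $K$ and the integer $N$ large enough that all the roots of unity and of monomials used below belong to $A$. We also arrange that all the Hecke algebras below are split semisimple over $K(\mathbf v)$, which is possible by [Ma2], 5.2. Monomials have coefficient $1$.

The specialization $\mathbf v\mapsto1$ identifies the irreducible characters of $K(\mathbf v)\mathcal H$ with those of $W$. In the representation attached to $\chi$, the element $\boldsymbol\pi$ acts by a monomial $q_\chi$ ([BrMi], 4.16).

We fix a prime ideal $\mathfrak p$ of $\mathbb Z_K$ over $p$, put $\bar A:=A/\mathfrak pA$, and form Brauer quotients with respect to $\mathfrak pA$.

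**Lemma 3.1.** *There are admissible lifts $T_g$, with $T_1=1$, such that $\tau(T_g)=T_{\tau g\tau^{-1}}$ for all $\tau\in Q$ and $g\in W$. They can be chosen so that the $T_g$ with $g\in W'$ are the images of admissible lifts $T'_g\in B'$ for $W'$.*

*Proof.* Take a good ball $U$ centred at $x$; it is $Q$-stable. Choose $g$ in each orbit of $Q$ on $W$, and let $Q_g$ be its stabilizer. The complex subspace $V^{Q_g}$ contains $x$ and $-gx$, and the reflecting hyperplanes meet it in real codimension $2$. So we can take $a=x$ and a general $z\in V^{Q_g}$ close to $-gx$.

The path defining $T_g$ then lies in $V^{Q_g}$ and is fixed by $Q_g$. Its translates under $Q$ are admissible lifts of the other elements of the orbit. For $g=1$ we use the path in $\mathbb Cx$ given after Definition 2.2. For $g\in W'$ the path lies in $V'$, and it is admissible for $W'$ when $z$ is close enough to $-gx$. ∎

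### 3.2 The main theorem

**Theorem 3.2.** *The group $Q$ permutes an $A$-basis of $\mathcal H$. There are monomials $q'_{H',j}$, depending only on the $W'$-orbit of the reflecting hyperplane $H'$ of $W'$ and on $j$, with the following property. Let $\mathcal H'$ be the Hecke algebra of $W'$ over $A$ with parameters $\zeta_{e_{H'}}^jq'_{H',j}$, and let $t'$ be its canonical form. Then $B'\to B$ induces an isomorphism*
$$\bar A\otimes_A\mathcal H'\xrightarrow{\ \sim\ }\mathcal H(Q),$$
*and $t(h)\equiv t'(\mathrm{Br}\,h)\pmod{\mathfrak p}$ for all $h\in\mathcal H^Q$.*

*Proof.* By Proposition 2.3 and Lemma 3.1, $Q$ permutes the basis $(T_g)$. So $\mathcal H(Q)$ is free over $\bar A$, with basis $(\mathrm{Br}\,T_g)_{g\in W'}$. We have a morphism of algebras $\bar AB'\to\mathcal H(Q)$. Let us determine the relation satisfied by a distinguished braid reflection $\mathbf s'$ around $H'$. Put $e:=e_{H'}$.

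Let $P$ be the pointwise stabilizer of $H'$ in $W$. By Steinberg's theorem, it is a reflection group on the orthogonal complement $V_P$ of $V^P$. The group $Q$ normalizes $P$. The space $V_P^Q$ is the line of $V'$ orthogonal to $H'$, and it contains $P$-regular vectors. Moreover, $C_P(Q)=W'_{H'}$ is cyclic of order $e$.

Let $z_0$ be a general point of $H'$ and $x_P$ a small non-zero vector of $V_P^Q$. The map $z\mapsto z_0+z$, on a small ball of $V_P$, defines a morphism from the braid group of $P$ to that of $W$ based at $z_0+x_P$. It sends distinguished braid reflections to distinguished braid reflections ([BMR], §2.D).

We return to the base point $x$ along a path in $V'\cap V^{\rm reg}$. All these maps are $Q$-equivariant. We obtain a $Q$-equivariant morphism $\mathcal H_P\to\mathcal H$, where $\mathcal H_P$ is the Hecke algebra of $P$ with the parameters inherited from $W$. For a suitable return path, $\mathbf s'$ is the image of
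$$S:\ \theta\mapsto e^{2\pi i\theta/e}x_P\qquad(0\le\theta\le1).$$

Apply Proposition 2.3 and Lemma 3.1 to $P$. They show that $\mathcal H_P(Q)$ has the basis $1,S,\dots,S^{e-1}$. Hence
$$\mathcal H_P(Q)=\bar A[X]/(F),$$
where $X$ corresponds to $S$ and $F$ is monic of degree $e$. By functoriality, $F(\mathbf s')=0$ in $\mathcal H(Q)$.

The element $S^e$ is the full twist of $P$, so it is annihilated by $\prod_{\lambda\in\mathrm{Irr}(P)}(X-q_\lambda)$. Therefore $F$ divides
$$\prod_\lambda(X^e-q_\lambda)=\prod_\lambda\prod_{j=0}^{e-1}\big(X-\zeta_e^jq_\lambda^{1/e}\big),$$
and $F$ is a product of some of these linear factors. Under $\mathbf v\mapsto1$, the algebra $\mathcal H_P(Q)$ becomes the group algebra of $C_P(Q)$, so $F$ becomes $X^e-1$. We can thus number its roots so that
$$F=\prod_{j=0}^{e-1}\big(X-\zeta_e^jq'_{H',j}\big),$$
with monomials $q'_{H',j}$. We make this choice for one hyperplane in each $W'$-orbit, which suffices because the braid reflections of an orbit are conjugate in $B'$.

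The morphism $\bar AB'\to\mathcal H(Q)$ now factors through $\bar A\otimes_A\mathcal H'$. By Proposition 2.3 for $W'$, the $T'_g$ form a basis of $\mathcal H'$. They are sent to the basis $(\mathrm{Br}\,T_g)_{g\in W'}$, so we have an isomorphism. Finally, $t$ and $t'$ are the coefficients of $1$ in the bases $(T_g)$ and $(T'_g)$. This gives the congruence. ∎

**Remark.** When $p$ divides $e$, the numbering of the $q'_{H',j}$ may not be unique. The algebra $\bar A\otimes_A\mathcal H'$ does not depend on it.

### 3.3 The parameters

**Proposition 3.3.** *Suppose that $Q=\langle\tau\rangle$, and keep the notation of the preceding proof. For a $\tau$-stable character $\lambda\in\mathrm{Irr}(P)$, let $\tilde\lambda$ be an extension to $P\rtimes Q$. Then, in $\mathbb C[\mathbf v,\mathbf v^{-1}]$,*
$$\sum_{j=0}^{e-1}(q'_{H',j})^e=\sum_{\lambda\in\mathrm{Irr}(P)^\tau}|\tilde\lambda(\tau)|^2\,q_\lambda .$$

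*Proof.* Choose $\mathcal O$ dominating the discrete valuation ring $A_{\mathfrak pA}$. Distinct monomials remain distinct in $k$. So $\mathcal O\mathcal H_P$ is the direct sum of the eigenspaces $M_q$ of the full twist, and these are $Q$-stable.

The dimension of $M_q(Q)$ is the number of $j$ such that $(q'_{H',j})^e=q$. By Lemma 1.2(2), it is also the trace of $\tau$ on $M_q$.

This trace is a sum of roots of unity. The central idempotents of $K(\mathbf v)\mathcal H_P$ have no pole at $\mathbf v=1$, so we may compute it in the group algebra of $P$. There it equals $\sum|\tilde\lambda(\tau)|^2$, taken over the $\tau$-stable $\lambda$ with $q_\lambda=q$. ∎

### 3.4 Roots of the full twist

Let $w\in W$ satisfy $wx=\zeta_dx$, so that $w$ is regular of order $d$. The transformation $\tau:=\zeta_d^{-1}w$ fixes $x$, normalizes $W$ and preserves every $W$-orbit of hyperplanes. Let $\mathbf w\in B$ be the path $\theta\mapsto e^{2\pi i\theta/d}x$. It lifts $w$, and $\mathbf w^d=\boldsymbol\pi$.

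For a path $\gamma$ starting at $x$, the homotopy $(\theta,\theta')\mapsto e^{2\pi i\theta/d}\,\tau\gamma(\theta')$ shows that
$$\tau(\gamma)=\mathbf w\gamma\mathbf w^{-1}.$$

Write $d=p^am$ with $p\nmid m$, and take $Q:=\langle\tau^m\rangle$, the Sylow $p$-subgroup of $\langle\tau\rangle$. Then $W'=C_W(w^m)$ contains $w$, and the path $\mathbf w$ also defines an element of $B'$. Theorem 3.2 applies with all the parameters of $W$ independent.

**Example 3.4.** We use the relation $(\mathbf s-q)(\mathbf s+1)=0$.

Let $W=\mathfrak S_{pn}$ and $d=p$, so that $W'=G(p,1,n)$. There are two kinds of hyperplanes $H'$.

* For the first kind, $P=\mathfrak S_p$ and $\tau$ acts as conjugation by a $p$-cycle. Only the hook partitions contribute in Proposition 3.3, with $q_\lambda=q^{pj}$ for $0\le j<p$.
* For the second kind, $P=\mathfrak S_2^{\,p}$ and $\tau$ permutes the factors cyclically. The stable characters have $q_\lambda=q^{2p}$ and $q_\lambda=1$.

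So $\mathcal H(Q)$ is the Ariki–Koike algebra in characteristic $p$ with parameters $(1,q,\dots,q^{p-1})$ and $(q^p,-1)$.

For $W$ of type $E_8$, the same computation gives the following table.

| $d$ | $p$ | $W'$ | $P$ | parameters modulo $p$ |
|---|---|---|---|---|
| 3 | 3 | $G_{32}$ | $A_2$ | $1,q,q^2$ |
| 4 | 2 | $G_{31}$ | $A_1\times A_1$ | $1,q^2$ |
| 5 | 5 | $G_{16}$ | $A_4$ | $1,q,q^2,q^3,q^4$ |

These are the parameters attached in [BM] to the principal $d$-series.

## 4. Rouquier blocks and regular elements

### 4.1 General principles

We keep the notation of §3.4. Let $A\to\mathcal O$ be a morphism which sends $\mathfrak p$ into $\mathfrak m$. We assume that $L\mathcal H$ and $L\mathcal H'$ are split semisimple, and we identify their irreducible characters with those of $W$ and $W'$.

The main example comes from a cyclotomic specialization $\phi:v_{H,j}\mapsto y^{n_{H,j}}$. We then take $\mathcal O$ dominating $\mathbb Z_K[y,y^{-1}]_{\mathfrak p\mathbb Z_K[y,y^{-1}]}$. The blocks of $\mathcal O\mathcal H$ are the $\mathfrak p$-blocks of $\mathcal H_\phi$, and each of them is contained in a Rouquier block ([Ch], §§3.3–3.4). The same holds for $\mathcal H'_\phi$.

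By Theorem 3.2, we have a surjective morphism
$$\mathrm{Br}:(\mathcal O\mathcal H)^Q\to k\mathcal H'.$$
Let $e_{\mathcal B}$ be the idempotent of a block $\mathcal B$ of $\mathcal O\mathcal H$. It is fixed by $Q$, which acts by inner automorphisms. Its image is a central idempotent of $k\mathcal H'$, possibly zero, and it lifts uniquely to a central idempotent $e_{\mathcal B'}$ of $\mathcal O\mathcal H'$. Here $\mathcal B'$ is a union of blocks of $\mathcal O\mathcal H'$, and we say that these blocks *correspond* to $\mathcal B$.

The idempotents $e_{\mathcal B'}$ are orthogonal with sum $1$. So each block of $\mathcal O\mathcal H'$ corresponds to exactly one block of $\mathcal O\mathcal H$.

On the simple $L\mathcal H$-module $E_\chi$, the operator $w_\chi:=q_\chi^{-1/d}\,\mathbf w$ has order dividing $d$. Over $K(\mathbf v)$, its trace is a sum of roots of unity, so it can be computed at $\mathbf v=1$. Hence
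$$\mathrm{tr}(w_\chi)=\chi(w).$$
The same holds for the characters of $\mathcal H'$.

### 4.2 The correspondence of blocks

**Theorem 4.1.** *For every block $\mathcal B$ of $\mathcal O\mathcal H$ and every $\beta\in B'$,*
$$\sum_{\chi\in\mathcal B}|\chi(w)|^2=\sum_{\rho\in\mathcal B'}|\rho(w)|^2,\qquad\sum_{\chi\in\mathcal B}\frac{\chi(\beta)}{s_\chi}\equiv\sum_{\rho\in\mathcal B'}\frac{\rho(\beta)}{s_\rho}\pmod{\mathfrak m}.$$
*Moreover, $q_\chi\equiv q_\rho\pmod{\mathfrak m}$ for all $\chi\in\mathcal B$ and $\rho\in\mathcal B'$.*

*Proof.* On $\mathrm{End}_L(E_\chi)$, the automorphism $\tau$ is conjugation by $w_\chi$, and its trace is $|\chi(w)|^2$. So the first sum is the trace of $\tau$ on $e_{\mathcal B}\mathcal O\mathcal H$. By Lemma 1.2(2), it is the value at $\tau$ of the Brauer character of
$$(e_{\mathcal B}\mathcal O\mathcal H)(Q)=e_{\mathcal B'}k\mathcal H'.$$

On $\mathcal O\mathcal H'$, conjugation by $\mathbf w$ is induced by $\tau|_{V'}$, whose order divides $m$. So this value is the trace of conjugation by $\mathbf w$ on $e_{\mathcal B'}\mathcal O\mathcal H'$, which is the second sum.

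The congruence between the other two sums is $t(e_{\mathcal B}\beta)\equiv t'(e_{\mathcal B'}\beta)$, given by Theorem 3.2.

For the last assertion, let $\chi\in\mathcal B$. The central characters of a block are congruent modulo $\mathfrak m$, so $e_{\mathcal B}(\boldsymbol\pi-q_\chi)$ is nilpotent modulo $\mathfrak m$. Now apply $\mathrm{Br}$, which sends $\boldsymbol\pi$ to the full twist of $W'$. ∎

If $d$ is a power of $p$, then $w$ is central in $W'$ and $|\rho(w)|=\rho(1)$. This proves Theorem B(1). It also shows that $\mathcal B'$ is non-empty if and only if some character of $\mathcal B$ does not vanish at $w$.

### 4.3 Generalized decomposition numbers

In this subsection and the next, $d=p^a$, so that $Q=\langle\tau\rangle$ and $W'=C_W(w)$.

For a simple $k\mathcal H'$-module $\sigma$, let $j_\sigma$ be a primitive idempotent of $k\mathcal H'$ with $j_\sigma\sigma\ne0$. We lift it to a primitive idempotent $i_\sigma$ of $(\mathcal O\mathcal H)^Q$. This lift is unique up to conjugation in $(\mathcal O\mathcal H)^Q$, and every primitive idempotent outside $\ker\mathrm{Br}$ is conjugate to one of the $i_\sigma$ ([Th], Theorem 3.2). Since $i_\sigma$ commutes with $\mathbf w$, we can define
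$$d_{\chi\sigma}:=\mathrm{tr}\big(w_\chi\mid i_\sigma E_\chi\big)\in\mathbb Z[\zeta_d].$$

**Theorem 4.2.** *Let $(c_{\sigma\sigma'})$ be the Cartan matrix of $k\mathcal H'$.*

1. *If $d_{\chi\sigma}\ne0$, then the block of $\sigma$ corresponds to the block of $\chi$.*
2. *$\sum_\chi d_{\chi\sigma}\overline{d_{\chi\sigma'}}=c_{\sigma\sigma'}$.*
3. *$\chi(w)=\sum_\sigma d_{\chi\sigma}\dim\sigma$.*

*Proof.* Since $i_\sigma$ is primitive, there is a unique block $\mathcal B$ with $e_{\mathcal B}i_\sigma=i_\sigma$. The block of $\sigma$ corresponds to $\mathcal B$, and $i_\sigma E_\chi=0$ for $\chi\notin\mathcal B$. This proves (1).

Let $i,i'$ be idempotents of $(\mathcal O\mathcal H)^Q$. The $\mathcal OQ$-module $i\,\mathcal O\mathcal H\,i'$ is a direct summand of $\mathcal O\mathcal H$. Over $L$ it becomes $\bigoplus_\chi\mathrm{Hom}_L(i'E_\chi,iE_\chi)$. Lemma 1.2(2) gives
$$\sum_\chi\mathrm{tr}(w_\chi\mid iE_\chi)\,\overline{\mathrm{tr}(w_\chi\mid i'E_\chi)}=\dim\big(\mathrm{Br}(i)\,k\mathcal H'\,\mathrm{Br}(i')\big).\tag{4.1}$$
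Taking $i=i_\sigma$ and $i'=i_{\sigma'}$, we obtain (2).

If $\mathrm{Br}(i)=0$, then (4.1) with $i'=i$ shows that $\mathrm{tr}(w_\chi\mid iE_\chi)=0$ for all $\chi$. Decompose $1$ into primitive orthogonal idempotents of $(\mathcal O\mathcal H)^Q$. For each $\sigma$, exactly $\dim\sigma$ of them are conjugate to $i_\sigma$, and the remaining ones lie in $\ker\mathrm{Br}$. Adding the traces gives (3). ∎

This proves Theorem B(2).

### 4.4 Blocks of defect 0

**Theorem 4.3.** *Let $\chi\in\mathrm{Irr}(W)$ be such that $s_\chi\in\mathcal O^\times$, so that $\mathcal B=\{\chi\}$ is a block. If $\chi(w)=0$, then $\mathcal B'$ is empty. Otherwise $\mathcal B'$ consists of a single character $\rho$, and there is a root of unity $\varepsilon_\chi$ such that*
$$\chi(w)=\varepsilon_\chi\,\rho(1),\qquad s_\chi\equiv\varepsilon_\chi\, s_\rho\pmod{\mathfrak m},\qquad\varepsilon_\chi\equiv\pm1\pmod{\mathfrak m}.$$

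*Proof.* Since $s_\chi$ is a unit, $e_{\mathcal B}\mathcal O\mathcal H$ is a matrix algebra over $\mathcal O$ (see [Ch], §2.4). By Theorem 4.1, its Brauer quotient is zero exactly when $\chi(w)=0$.

Suppose that $\chi(w)\ne0$. By Lemma 1.2(3), $e_{\mathcal B'}k\mathcal H'$ is a matrix algebra. Lifting matrix units, we see that $e_{\mathcal B'}\mathcal O\mathcal H'$ is a matrix algebra too. So it has one character $\rho$ and one simple module $\sigma$ over $k$, with $\dim\sigma=\rho(1)$ and $c_{\sigma\sigma}=1$.

Put $\varepsilon_\chi:=d_{\chi\sigma}$. By Theorem 4.2, we have $\chi(w)=\varepsilon_\chi\rho(1)$ and $\varepsilon_\chi\overline{\varepsilon_\chi}=1$. All the conjugates of the cyclotomic integer $\varepsilon_\chi$ then have absolute value $1$, so it is a root of unity.

Let $r:=\dim i_\sigma E_\chi$. The eigenvalues of $w_\chi$ have $p$-power order, so $\varepsilon_\chi\equiv r\pmod{\mathfrak m}$. The module $i_\sigma\,\mathcal O\mathcal H\,i_\sigma$ has rank $r^2$, and its Brauer quotient has dimension $1$. So $r\equiv\pm1\pmod p$ by Lemma 1.2(1). Finally, Theorem 3.2 gives
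$$r/s_\chi=t(i_\sigma)\equiv t'(j_\sigma)\equiv1/s_\rho\pmod{\mathfrak m}.$$
Hence $s_\chi\equiv\varepsilon_\chi s_\rho$. ∎

*Proof of Theorem B(3).* Every Schur element of a cyclotomic Hecke algebra is the product of a coefficient in $\mathbb Z_K$, a power of $y$ and $K$-cyclotomic polynomials ([Ch], §3.3). To say that $\mathfrak p$ is not $\phi$-bad means that none of these coefficients lies in $\mathfrak p$. So Theorem 4.3 applies to every $\chi$. Since the sets $\mathcal B'$ partition $\mathrm{Irr}(W')$, the map $\chi\mapsto\rho$ is a bijection.

The congruence shows that the coefficient of $s_\rho$ is not in $\mathfrak p$ either. Reduction modulo $\mathfrak p$ therefore preserves the valuation and the degree of both $s_\chi$ and $s_\rho$. These are the functions $a$ and $A$. ∎

**Remark.** We have also shown that a prime which is not bad for $\mathcal H_\phi$ is not bad for $\mathcal H'_\phi$. For $\mathfrak S_{pn}$, Theorem B(3) matches the partitions of $pn$ with empty $p$-core with the characters of $G(p,1,n)$. It thus provides a substitute for the $p$-quotient for other reflection groups.

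### 4.5 Regular elements of arbitrary order

**Corollary 4.4.** *Let $w$ be a regular element of any order $d$. A sequence of Brauer quotients, one for each prime dividing $d$ and each lifted to characteristic $0$ by Theorem 3.2, leads from $\mathcal H$ to a Hecke algebra of $C_W(w)$ over $A$. For this algebra,*
$$\sum_{\chi\in\mathrm{Irr}(W)}|\chi(w)|^2\,q_\chi=\sum_{\rho\in\mathrm{Irr}(C_W(w))}\rho(1)^2\,q_\rho .$$

*Proof.* Let $p$ divide $d$, and apply Theorem 4.1 with $\mathcal O$ dominating $A_{\mathfrak pA}$. Congruent monomials are then equal. Summing over the blocks, we obtain
$$\sum_{\chi\in\mathrm{Irr}(W)}|\chi(w)|^2q_\chi=\sum_{\rho\in\mathrm{Irr}(W')}|\rho(w)|^2q_\rho .$$
The element $w$ is again regular in $W'$, with the same eigenvector $x$. We repeat the argument for the next prime, using the generic algebra of $W'$ and then specializing to $\mathcal H'$. After the last prime the group is $C_W(w)$, in which $w$ is central. ∎

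## References

[BK] M. Broué, S. Kim, Familles de caractères des algèbres de Hecke cyclotomiques, *Adv. Math.* 172 (2002).

[BM] M. Broué, G. Malle, Zyklotomische Heckealgebren, *Astérisque* 212 (1993).

[BMM1] M. Broué, G. Malle, J. Michel, Generic blocks of finite reductive groups, *Astérisque* 212 (1993).

[BMM2] M. Broué, G. Malle, J. Michel, Towards Spetses I, *Transform. Groups* 4 (1999).

[BMM3] M. Broué, G. Malle, J. Michel, Split Spetses for primitive reflection groups, *Astérisque* 359 (2014).

[BMR] M. Broué, G. Malle, R. Rouquier, Complex reflection groups, braid groups, Hecke algebras, *J. reine angew. Math.* 500 (1998).

[Bon1] C. Bonnafé, Automorphisms of Coxeter groups and Lusztig's conjectures for Hecke algebras with unequal parameters, arXiv:0805.4269.

[Bon2] C. Bonnafé, Regular automorphisms and Calogero–Moser families, arXiv:2112.13685.

[BrMi] M. Broué, J. Michel, Sur certains éléments réguliers des groupes de Weyl et les variétés de Deligne–Lusztig associées, *Progr. Math.* 141 (1997).

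[Bro] M. Broué, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, *Proc. Amer. Math. Soc.* 93 (1985).

[CCPP] E. Chavli, M. Chlouveraki, G. Pfeiffer, K. Psaromiligkos, The BMM symmetrising trace conjecture holds for all complex reflection groups, arXiv:2611.21912.

[Ch] M. Chlouveraki, *On the cyclotomic Hecke algebras of complex reflection groups*, thesis, Université Paris 7, 2007.

[Cop] W. A. Coppel, *Stability and asymptotic behavior of differential equations*, Heath, 1965.

[DL] J. Denef, F. Loeser, Regular elements and monodromy of discriminants of finite reflection groups, *Indag. Math.* 6 (1995).

[DO] C. Dunkl, E. Opdam, Dunkl operators for complex reflection groups, *Proc. London Math. Soc.* 86 (2003).

[LS] G. Lehrer, T. A. Springer, Reflection subquotients of unitary reflection groups, *Canad. J. Math.* 51 (1999).

[Ma1] G. Malle, Unipotente Grade imprimitiver komplexer Spiegelungsgruppen, *J. Algebra* 177 (1995).

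[Ma2] G. Malle, On the rationality and fake degrees of characters of cyclotomic algebras, *J. Math. Sci. Univ. Tokyo* 6 (1999).

[MR] G. Malle, R. Rouquier, Familles de caractères de groupes de réflexions complexes, *Represent. Theory* 7 (2003).

[Op] E. Opdam, Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group, *Compositio Math.* 85 (1993).

[RJ] M. Rösler, M. de Jeu, Asymptotic analysis for the Dunkl kernel, *J. Approx. Theory* 119 (2002).

[Rou] R. Rouquier, Familles et blocs d'algèbres de Hecke, *C. R. Acad. Sci. Paris* 329 (1999).

[Sp] T. A. Springer, Regular elements of finite reflection groups, *Invent. Math.* 25 (1974).

[Th] J. Thévenaz, *$G$-algebras and modular representation theory*, Oxford University Press, 1995.

[TV] D. Treumann, A. Venkatesh, Functoriality, Smith theory, and the Brauer homomorphism, *Ann. of Math.* 183 (2016).
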